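# A Short Proof of the Existence of Weak Solutions for Non-Simple Elastic Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract** We revisit Healey's existence theorem for nonlinearly elastic surfaces whose stored energy is polyconvex in the second gradient and blows up as the local area ratio tends to zero. We give a short, self-contained proof of the full result. We show at the outset that the weak limit of a minimizing sequence is an immersion up to the boundary. The deformation gradient can then be frozen at its limit, leaving a convex functional, and the same observation justifies the first variation. We need no separate admissibility argument, no exhaustion of the domain, and no quantitative estimate of the area ratio.

**Key Words** Nonlinear elasticity, elastic surfaces, second gradient, polyconvexity, weak solutions

**Mathematics Subject Classification** 74B20, 35D30, 49J45

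## 1. Introduction

This note concerns thin elastic sheets described as two-dimensional continua, with a stored energy depending on the first and second gradients of the deformation. Such "non-simple" surfaces are studied by Hilgers and Pipkin [10] and by Steigmann and Ogden [14]. Healey [7] assumed polyconvexity in the second gradient and sufficiently fast blow-up as the local area ratio $J$ tends to zero. He proved that energy minimizers exist and satisfy the weak Euler-Lagrange equations. Our purpose is to give a simpler proof of that theorem.

The difficulty is the singularity of the energy at $J=0$, which is confronted three times in [7]. First, the limit of a minimizing sequence is shown to satisfy $J>0$ a.e. Second, lower semicontinuity is derived from a supporting-hyperplane inequality on the sets where $J\ge\varepsilon$ and $|\nabla^2\mathbf f|\le1/\varepsilon$, followed by a limit in $\varepsilon$. This step specializes the general theory of Ball, Currie and Olver [3]. Third, a lower bound for $J$ at the minimizer is extracted from the monotonicity and blow-up of an auxiliary integral.

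We confront the singularity once, before the limit is known to be a minimizer. By Fatou's lemma, $J^{-q}$ is integrable at the limit, and a Hölder continuous function with that property has no zeros. The rest of the proof takes place on a compact set of nonsingular deformation gradients. There, the growth bound already assumed for the Euler-Lagrange equations lets us replace $\nabla\mathbf f_k$ by its limit in the energy, and only a convex functional remains.

The ingredients are known, and our contribution is this shorter route through them. The positivity of $J$ is an idea of Healey and Krömer [8] from bulk elasticity. An argument for it by contradiction appears in [4], and an explicit bound in [12]. Krömer and Valdman [11] use such a bound to obtain continuity of the first-gradient term in an energy that is the sum of that term and a convex second-gradient term. Freezing lower-order variables is a classical device, cf. Morrey [13]. The combination of weakly continuous minors with Mazur's theorem is that of Ball [2]; see also [6], and [9] for membranes.

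In Section 2 we state the hypotheses and the boundary-value problems. Section 3 contains the proof, consisting of one lemma, the existence of a minimizer, and the first variation. Section 4 comments on the scope of the argument.

## 2. Problem Formulation

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain with outward unit normal $\boldsymbol\nu$. Deformations are maps $\mathbf f:\Omega\to\mathbb R^3$. For $\mathbf F\in\mathbb R^{3\times2}$, set

$$J(\mathbf F):=(\det\mathbf F^T\mathbf F)^{1/2}=|\mathbf F\mathbf e_1\times\mathbf F\mathbf e_2|,\qquad L^+:=\{\mathbf F:J(\mathbf F)>0\}.\tag{2.1}$$

The second expression shows that $J$ is locally Lipschitz. We write $J_{\mathbf f}:=J(\nabla\mathbf f)$.

Second gradients take values in the space $\mathbb S$ of tensors $\mathcal G$ with $\mathcal G_{i\alpha\beta}=\mathcal G_{i\beta\alpha}$, where $i=1,2,3$ and $\alpha,\beta=1,2$. Let $\mathcal D(\mathcal G)\in\mathbb R^{15}$ list the $2\times2$ minors of the $6\times2$ matrix with rows $(\mathcal G_{i\alpha1},\mathcal G_{i\alpha2})$.

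Fix $p>2$ and $q\ge2p/(p-2)$. The stored energy $\Psi:\mathbb S\times L^+\to(0,\infty)$ is $C^1$ and satisfies the following.

**H1)** For some $c>0$, we have $\Psi(\mathcal G,\mathbf F)\ge c\,[\,|\mathcal G|^p+J(\mathbf F)^{-q}]$.

**H2)** $\Psi(\mathcal G,\mathbf F)=\Phi(\mathcal G,\mathcal D(\mathcal G),\mathbf F)$, where $\Phi:\mathbb S\times\mathbb R^{15}\times L^+\to[0,\infty)$ is continuous and each $\Phi(\cdot,\cdot,\mathbf F)$ is convex.

**H3)** For every compact $K\subset L^+$ there is a constant $C_K$ such that, on $\mathbb S\times K$,

$$\Psi\le C_K(1+|\mathcal G|^p),\qquad|\Psi_{\mathcal G}|\le C_K(1+|\mathcal G|^{p-1}),\qquad|\Psi_{\mathbf F}|\le C_K(1+|\mathcal G|^p).\tag{2.2}$$

These are the hypotheses of [7], except that $\Phi$ is also required to be $C^1$ there.

Let $X:=W^{2,p}(\Omega,\mathbb R^3)$. Besides elementary integration theory and the reflexivity of $X$, we use two textbook facts.

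**(A)** $X$ embeds continuously in $C^{1,\gamma}(\bar\Omega,\mathbb R^3)$ with $\gamma=1-2/p$, and hence compactly in $C^1(\bar\Omega,\mathbb R^3)$. Every point of $\bar\Omega$ is the vertex of an open circular sector contained in $\Omega$, cf. [1].

**(B)** (Mazur) A convex, strongly lower semicontinuous function from a Banach space to $(-\infty,\infty]$ is weakly lower semicontinuous, cf. [5].

We treat both boundary-value problems of [7] together, by specifying a closed subspace $V\subset X$ and a loaded part $\Gamma_c$ of the boundary.

- *Mixed or clamped problem.* Given $\Gamma\subset\partial\Omega$ of positive length, $V$ consists of all $\mathbf u\in X$ with $\mathbf u=\mathbf 0$ and $[\nabla\mathbf u]\boldsymbol\nu=\mathbf 0$ a.e. on $\Gamma$. Here $\Gamma_c:=\partial\Omega\setminus\Gamma$.
- *Pinned problem.* $V$ consists of all $\mathbf u\in X$ vanishing on $\partial\Omega$. Here $\Gamma_c:=\partial\Omega$, and $\boldsymbol\tau\equiv\mathbf 0$ below.

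For integrable loads $\mathbf b,\mathbf B$ on $\Omega$ and $\boldsymbol\tau,\boldsymbol\mu$ on $\Gamma_c$, define

$$\ell[\mathbf f]:=\int_\Omega(\mathbf b\cdot\mathbf f+\mathbf B\cdot\nabla\mathbf f)\,dx+\int_{\Gamma_c}\big(\boldsymbol\tau\cdot\mathbf f+\boldsymbol\mu\cdot[\nabla\mathbf f]\boldsymbol\nu\big)\,ds.\tag{2.3}$$

By (A), $\ell$ is a bounded linear functional on $X$. Given $\mathbf f_o\in X$ with $J_{\mathbf f_o}>0$ on $\bar\Omega$, we minimize

$$E[\mathbf f]:=\int_\Omega\Psi(\nabla^2\mathbf f,\nabla\mathbf f)\,dx-\ell[\mathbf f]\quad\text{over}\quad\mathcal A:=\{\mathbf f\in\mathbf f_o+V:J_{\mathbf f}>0\text{ a.e.}\}.\tag{2.4}$$

In both problems we have the usual Poincaré inequality

$$\|\mathbf u\|_X\le C\|\nabla^2\mathbf u\|_{L^p}\quad\text{for all }\mathbf u\in V.\tag{2.5}$$

We recall the reason. If (2.5) failed, there would be unit vectors $\mathbf u_k\in V$ with $\nabla^2\mathbf u_k\to0$ in $L^p$. By (A), a subsequence would converge in $X$ to a nonzero affine map $\mathbf u\in V$. In the pinned case this is impossible, since $\partial\Omega$ does not lie in a line. In the mixed case, $\partial\Omega$ has a tangent and both boundary conditions hold at uncountably many points of $\Gamma$, so one such point is a limit of others. There $\mathbf u$ vanishes together with its tangential and normal derivatives, whence $\mathbf u\equiv\mathbf 0$.

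## 3. Energy Minima and Weak Solutions

Hypotheses (H1)–(H3) are in force throughout, and the main result is Theorem 3.3. We begin with the only step involving the singularity, using the convention $0^{-q}=\infty$.

**Lemma 3.1.** If $\mathbf f\in X$ and $\int_\Omega J_{\mathbf f}^{-q}dx<\infty$, then $J_{\mathbf f}>0$ on $\bar\Omega$. Consequently, for some $\delta>0$, the closed $\delta$-neighborhood $K$ of $\nabla\mathbf f(\bar\Omega)$ is a compact subset of $L^+$.

**Proof.** By (A) and (2.1), $J_{\mathbf f}$ is Hölder continuous with exponent $\gamma$, and $\gamma q\ge2$. If $J_{\mathbf f}(\mathbf y)=0$ for some $\mathbf y\in\bar\Omega$, then near $\mathbf y$ we have

$$J_{\mathbf f}(\mathbf x)^{-q}\ge\big(M|\mathbf x-\mathbf y|^{\gamma}\big)^{-q}\ge M^{-q}|\mathbf x-\mathbf y|^{-2}.$$

The right side is not integrable over any sector with vertex $\mathbf y$, a contradiction. Thus the compact set $\nabla\mathbf f(\bar\Omega)$ lies in the open set $L^+$, which gives $\delta$. □

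**Proposition 3.2.** $E$ attains its minimum on $\mathcal A$.

**Proof.** *The limit is an immersion.* We have $E[\mathbf f_o]<\infty$ by (H3). From (H1) and (2.5),

$$E[\mathbf f]\ge c\int_\Omega\big(|\nabla^2\mathbf f|^p+J_{\mathbf f}^{-q}\big)dx-C\big(1+\|\nabla^2\mathbf f\|_{L^p}\big)\quad\text{on }\mathcal A.\tag{3.1}$$

Hence $m:=\inf_{\mathcal A}E$ is finite, and $\|\mathbf f_k\|_X$ and $\int_\Omega J_{\mathbf f_k}^{-q}dx$ are bounded along a minimizing sequence. After passing to a subsequence,

$$\mathbf f_k\rightharpoonup\mathbf f_*\ \text{ in }X,\qquad\mathbf f_k\to\mathbf f_*\ \text{ in }C^1(\bar\Omega,\mathbb R^3),\tag{3.2}$$

with $\mathbf f_*\in\mathbf f_o+V$. Fatou's lemma gives $\int_\Omega J_{\mathbf f_*}^{-q}dx<\infty$, so Lemma 3.1 applies to $\mathbf f_*$. In particular, $\mathbf f_*\in\mathcal A$. Let $\delta$ and $K$ be as in the lemma.

*Freezing the gradient.* For large $k$ we have $\|\nabla\mathbf f_k-\nabla\mathbf f_*\|_\infty\le\delta$, so the segment from $\nabla\mathbf f_*(\mathbf x)$ to $\nabla\mathbf f_k(\mathbf x)$ lies in $K$. By the mean value theorem and $(2.2)_3$,

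$$\int_\Omega\big|\Psi(\nabla^2\mathbf f_k,\nabla\mathbf f_*)-\Psi(\nabla^2\mathbf f_k,\nabla\mathbf f_k)\big|\,dx\le C_K\|\nabla\mathbf f_k-\nabla\mathbf f_*\|_\infty\int_\Omega(1+|\nabla^2\mathbf f_k|^p)\,dx\to0.\tag{3.3}$$

*Convexity.* Put $Z_k:=(\nabla^2\mathbf f_k,\mathcal D(\nabla^2\mathbf f_k))$, and define $Z_*$ likewise. Each minor of $\nabla^2\mathbf f$ has the form $\nabla v\wedge\nabla w:=v_{,1}w_{,2}-v_{,2}w_{,1}$, where $v,w$ are entries of $\nabla\mathbf f$. Since mixed derivatives commute, $\int_\Omega\nabla\psi\wedge\nabla w\,dx=0$ for $\psi\in C_c^\infty(\Omega)$, and by density for $\psi\in W_0^{1,p}(\Omega)$. Taking $\psi=\zeta v$ with $\zeta\in C_c^\infty(\Omega)$ yields

$$\int_\Omega\zeta\,\nabla v\wedge\nabla w\,dx=-\int_\Omega v\,\nabla\zeta\wedge\nabla w\,dx.\tag{3.4}$$

Along (3.2), $v$ converges uniformly and $\nabla w$ weakly, so the right side passes to the limit. Thus $Z_k\to Z_*$ as distributions. As $Z_k$ is bounded in $L^{p/2}$ and $p/2>1$, it converges weakly in that space.

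The functional $Z\mapsto\int_\Omega\Phi(Z,\nabla\mathbf f_*)\,dx$ on $L^{p/2}$ is convex by (H2), and strongly lower semicontinuous by Fatou's lemma. Therefore (B) and (3.3) give

$$\int_\Omega\Psi(\nabla^2\mathbf f_*,\nabla\mathbf f_*)\,dx\le\liminf_{k\to\infty}\int_\Omega\Psi(\nabla^2\mathbf f_k,\nabla\mathbf f_*)\,dx=\lim_{k\to\infty}\big(E[\mathbf f_k]+\ell[\mathbf f_k]\big)=m+\ell[\mathbf f_*].$$

That is, $E[\mathbf f_*]\le m$. □

The same lemma now delivers the equilibrium equations.

**Theorem 3.3.** For both the mixed and the pinned problem, $E$ has a minimizer on $\mathcal A$. Every minimizer $\mathbf f_*$ satisfies $\min_{\bar\Omega}J_{\mathbf f_*}>0$ and

$$\int_\Omega\big[\Psi_{\mathcal G}(\nabla^2\mathbf f_*,\nabla\mathbf f_*)\cdot\nabla^2\boldsymbol\varphi+\Psi_{\mathbf F}(\nabla^2\mathbf f_*,\nabla\mathbf f_*)\cdot\nabla\boldsymbol\varphi\big]dx=\ell[\boldsymbol\varphi]\quad\text{for all }\boldsymbol\varphi\in V.\tag{3.5}$$

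**Proof.** Existence is Proposition 3.2. Any minimizer has finite energy, so by (H1) it satisfies the hypothesis of Lemma 3.1. This gives the bound on $J_{\mathbf f_*}$, together with $\delta$ and $K$.

Fix $\boldsymbol\varphi\in V$ and let $|t|<\min\{1,\delta/(1+\|\nabla\boldsymbol\varphi\|_\infty)\}$. Then $\nabla\mathbf f_*+t\nabla\boldsymbol\varphi$ takes values in $K$, so $\mathbf f_*+t\boldsymbol\varphi\in\mathcal A$. By (2.2),

$$\big|\partial_t\Psi(\nabla^2\mathbf f_*+t\nabla^2\boldsymbol\varphi,\nabla\mathbf f_*+t\nabla\boldsymbol\varphi)\big|\le C\big(1+|\nabla^2\mathbf f_*|+|\nabla^2\boldsymbol\varphi|\big)^p\in L^1(\Omega),$$

with $C$ independent of $t$. We may therefore differentiate $t\mapsto E[\mathbf f_*+t\boldsymbol\varphi]$ under the integral sign. Its derivative vanishes at the minimum $t=0$, which is (3.5). □

**Remark 3.4.** Theorem 3.3 contains Proposition 3.1, Lemma 3.3 and Theorem 3.4 of [7]. For the pinned problem, (3.5) retains the work of $\boldsymbol\mu$ on $\partial\Omega$, and it reduces to the equation recorded in [7] when $\boldsymbol\mu\equiv\mathbf 0$. As in [7], the positivity of $J_{\mathbf f_o}$ may be replaced by the assumption $\inf_{\mathcal A}E<\infty$. Indeed, by Lemma 3.1, any element of $\mathcal A$ with finite energy can serve as $\mathbf f_o$.

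**Remark 3.5.** For the fully clamped problem, $\Omega$ may be any bounded domain, provided we take $V=W_0^{2,p}(\Omega,\mathbb R^3)$ and $\mathbf f_o\in X\cap C^1(\bar\Omega,\mathbb R^3)$. Extension by zero gives (2.5) and the compact embedding of $V$ in $C^1(\bar\Omega,\mathbb R^3)$. For $\mathbf f\in\mathbf f_o+V$ we have $J_{\mathbf f}=J_{\mathbf f_o}>0$ on $\partial\Omega$. Thus the argument of Lemma 3.1 is needed only at interior points, where it applies on a disk. The rest is unchanged.

## 4. Concluding Remarks

The proof never estimates $\min J$, yet the uniform bound on sets of bounded energy (cf. [8], [12]) follows from it. Suppose that $E[\mathbf f_k]$ is bounded while $\min_{\bar\Omega}J_{\mathbf f_k}\to0$. The first step of Proposition 3.2 then produces a $C^1$ limit for which $J^{-q}$ is integrable and $J$ has a zero, contrary to Lemma 3.1.

The economy of the argument comes from using all the hypotheses of the theorem from the start. The exponent $q$ and the bound on $\Psi_{\mathbf F}$ enter our construction of the minimizer, whereas in [7] they are needed only for the Euler-Lagrange equations. If one wants a minimizer alone, under slower blow-up, the methods of [3], [7] remain the appropriate ones.

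Finally, the restriction on $q$ in Lemma 3.1 is sharp. If $0<q<2p/(p-2)$, choose $\beta$ with $1-2/p<\beta<2/q$, and let $\mathbf f(\mathbf x)=(x_1,x_2|\mathbf x|^\beta,0)$ on the unit disk. Then $\mathbf f\in X$ and $|\mathbf x|^\beta\le J_{\mathbf f}\le(1+\beta)|\mathbf x|^\beta$, so $J_{\mathbf f}^{-q}$ is integrable although $J_{\mathbf f}(\mathbf 0)=0$. We do not address the question, raised in [7], of whether weak solutions exist in that range.

## References

1. Adams, R.A.: Sobolev Spaces. Academic Press, New York (1975)
2. Ball, J.M.: Convexity conditions and existence theorems in nonlinear elasticity. Arch. Ration. Mech. Anal. **63**, 337-403 (1977)
3. Ball, J.M., Currie, J.C., Olver, P.J.: Null Lagrangians, weak continuity, and variational problems of arbitrary order. J. Funct. Anal. **41**, 135-174 (1981)
4. Benešová, B., Kružík, M., Schlömerkemper, A.: A note on locking materials and gradient polyconvexity. Math. Models Methods Appl. Sci. **28** (2018); arXiv:1706.04055
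5. Brezis, H.: Functional Analysis, Sobolev Spaces and Partial Differential Equations. Springer, New York (2011)
6. Dacorogna, B.: Direct Methods in the Calculus of Variations, 2nd Ed. Springer, New York (2008)
7. Healey, T.J.: Existence of weak solutions for non-simple elastic surface models. J. Elasticity **151** (2022); arXiv:2008.10722, whose numbering we follow
8. Healey, T.J., Krömer, S.: Injective weak solutions in second-gradient nonlinear elasticity. ESAIM: COCV **15**, 863-871 (2009)
9. Healey, T.J., Nair, G.G.: Nonlinearly elastic maps: energy minimizing configurations of membranes on prescribed surfaces. arXiv:2308.02070 (2023)
10. Hilgers, M.G., Pipkin, A.C.: Bending energy of highly elastic membranes. Quart. Appl. Math. **50**, 389-400 (1992)
11. Krömer, S., Valdman, J.: Global injectivity in second-gradient nonlinear elasticity and its approximation with penalty terms. Math. Mech. Solids **24** (2019); arXiv:1811.12049
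12. Mielke, A., Roubíček, T.: Thermoviscoelasticity in Kelvin-Voigt rheology at large strains. Arch. Ration. Mech. Anal. **238**, 1-45 (2020)
13. Morrey, C.B.: Quasi-convexity and the lower semicontinuity of multiple integrals. Pacific J. Math. **2**, 25-53 (1952)
14. Steigmann, D.J., Ogden, R.W.: Elastic surface-substrate interactions. Proc. R. Soc. Lond. A **455**, 437-474 (1999)
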